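# One sparse test vector suffices: a short proof of stable recovery by the analysis Dantzig selector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Li proved that the analysis Dantzig selector stably recovers signals that are nearly sparse in an arbitrary tight frame, provided the D-RIP constant satisfies $\delta_{3s}<1/2$. Existing proofs decompose the error into many sparse vectors, using either sorted blocks or a convex combination. We give a half-page proof with no such decomposition. It applies the D-RIP on a single support, to one explicit pair of vectors. It also gives the sharp condition $\delta_{2s}<1/\sqrt2$, with error constants no larger than those of Lin and Li.

## 1. The theorem and its history

Let $D\in\mathbb R^{n\times d}$ be a tight frame, meaning $DD^*=I$. Then $\|D^*h\|_2=\|h\|_2$ and $\|Du\|_2\le\|u\|_2$ for all $h$ and $u$. The D-RIP constant $\delta_r$ of $A\in\mathbb R^{m\times n}$, introduced in [5], is the least $\delta\ge0$ such that
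$$
\big|\,\|ADu\|_2^2-\|Du\|_2^2\,\big|\le\delta\|Du\|_2^2
$$
whenever $u$ has at most $r$ nonzero entries. It is nondecreasing in $r$.

We observe $y=Af+z$. The *analysis Dantzig selector* is any solution $\hat f$ of
$$
\min_{\tilde f\in\mathbb R^n}\|D^*\tilde f\|_1\quad\text{subject to}\quad\|D^*A^*(A\tilde f-y)\|_\infty\le\lambda. \tag{ADS}
$$
Write $u_S$ for the vector equal to $u$ on $S$ and zero elsewhere. "Largest entries" always means largest in magnitude. Let
$$\sigma_k=\|D^*f-(D^*f)_{[k]}\|_1$$
be the $\ell_1$ norm of $D^*f$ after its $k$ largest entries are removed. Throughout, $1\le k\le s\le d$.

**Theorem 1.** *Suppose $\delta_{2s}<1/\sqrt2$ and $\|D^*A^*z\|_\infty\le\lambda$. Then every solution of* (ADS) *satisfies*
$$
\|\hat f-f\|_2\le\frac{1}{1-\sqrt2\,\delta_{2s}}\;\min_{1\le k\le s}\left[2\sqrt{2k}\,\lambda+\frac{2\sigma_k}{\sqrt k}\right].
$$

The main theorem of Lin and Li [12, Theorem 2.1] assumes $\delta_{3s}<1/2$ and the same noise bound. With the constants from their proof, its conclusion is
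$$
\|\hat f-f\|_2\le\frac{1}{1-2\delta_{3s}}\;\min_{1\le k\le s}\left[4\sqrt{2k}\,\lambda+\frac{2\sigma_k}{\sqrt k}\right].
$$
Since $\delta_{2s}\le\delta_{3s}$, Theorem 1 contains their theorem, including its constants.

### Previous results and proofs

The difficulty is that the D-RIP concerns sparse vectors, while the error $D^*(\hat f-f)$ need not be sparse. The proofs known to me resolve this in one of two ways.

**Sorted blocks.** One cuts the tail of the error into blocks of decreasing magnitude, bounds each block by its predecessor, and applies the RIP to each block. This is the method of Candès [4], of Candès, Eldar, Needell and Randall [5], and of Lin and Li [12]. Its shortest textbook form, for $D=I$, assumes $\delta_{2s}<1/3$ [10, Theorem 6.9]. That form does not cover the hypothesis $\delta_{3s}<1/2$.

**Convex combinations.** Cai and Zhang [3] proved, by induction on the size of the support, that a vector with $\|u\|_\infty\le\alpha$ and $\|u\|_1\le q\alpha$ is a convex combination of $q$-sparse vectors obeying the same bounds. See also Xu and Xu [15]. Averaging RIP estimates over this combination, Cai and Zhang obtained the condition $\delta_{tk}<\sqrt{(t-1)/t}$ for $D=I$.

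For tight frames, Baker [1] obtained $\delta_{2s}<2/3$ by this method. His is the shortest proof of this kind that I know. It is written for an $\ell_2$ constraint, but changing the noise estimate adapts it to (ADS). Zhang and Li [16] obtained $\delta_{2s}<1/\sqrt2$ for tight frames. Higher orders were treated by Wu and Li [14] and by Chen and Li [6], and orders below $4s/3$ by Huang, Wang, Zhang and Wang [11].

The constant $1/\sqrt2$ cannot be increased uniformly in $s$, even for $D=I$, $z=0$ and $\lambda=0$. This is due to Davies and Gribonval [8]; see also [3, Theorem 2.2].

### What is new

The contribution is the proof, since the threshold $1/\sqrt2$ is already known. The observation is that only **one linear functional** of the error has to be bounded. We therefore do not need to represent the error by sparse vectors. We need only one sparse vector on which that functional is at least as large, and it can be read off from the largest coefficients of the functional.

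| | Lin–Li [12] | Baker [1], using [3, 15] | This paper |
|---|---|---|---|
| Tail of the error | sorted blocks and a block-sum inequality | convex decomposition lemma | one explicit vector |
| D-RIP applied | for every block | for every term of the combination | on one support |
| Frame cross terms | expanded, then cancelled | expanded, then cancelled | never arise |
| Final step | coupled head and tail bounds | a quadratic inequality | one linear inequality |
| Condition | $\delta_{3s}<1/2$ | $\delta_{2s}<2/3$ | $\delta_{2s}<1/\sqrt2$ |

The individual ingredients are classical. The cone inequality (4), and the idea of testing the error against its largest entries, are standard [4, 5]. Reading the RIP as a norm bound on principal submatrices of $I-A^*A$ is standard in the analysis of thresholding algorithms [9, 10]. Inequality (3) is the greedy rule for the fractional knapsack problem [7]. Equivalently, it is the duality formula for the Ky Fan norms [2, Chapter IV], and it is the one-line dual counterpart of the Cai–Zhang decomposition. Everything we need is proved below.

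## 2. The proof

**Lemma 2.** *Let $h\in\mathbb R^n$ and $x=D^*h$. Suppose that a set $S$, an integer $q\ge0$ and a number $\alpha\ge0$ satisfy*
$$\|x_{S^c}\|_\infty\le\alpha,\qquad \|x_{S^c}\|_1\le q\alpha .$$
*Put $a=\|x_S\|_2$ and $R=\sqrt{a^2+q\alpha^2}$, and let $\delta\ge\delta_{|S|+q}$. Then*
$$
\|h\|_2\le R\qquad\text{and}\qquad a^2\le\langle x_S,\,D^*A^*Ah\rangle+\delta aR. \tag{1}
$$

*Proof.* First, $\|h\|_2^2=\|x\|_2^2\le a^2+\|x_{S^c}\|_\infty\|x_{S^c}\|_1\le R^2$.

Define the symmetric matrix $M=D^*(I-A^*A)D$ and the vector $w=Mx_S$. Since $Dx=h$, we have $Mx=x-D^*A^*Ah$. Hence
$$
a^2-\langle x_S,\,D^*A^*Ah\rangle=\langle x_S,Mx\rangle=\langle w,x\rangle. \tag{2}
$$
Let $J$ index the $q$ largest entries of $w$ outside $S$, and let $\theta=\max_{i\notin S\cup J}|w_i|$. (If $|S^c|\le q$, take $J=S^c$ and $\theta=0$.) The test vector is
$$
v=x_S+\alpha\operatorname{sgn}(w_J).
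$$
It satisfies $\|v\|_2\le R$. Since $|w_i|\ge\theta$ on $J$ and $|w_i|\le\theta$ outside $S\cup J$,
$$
\langle w,v-x\rangle\;\ge\;\sum_{i\in J}|w_i|\,(\alpha-|x_i|)-\sum_{i\notin S\cup J}|w_i|\,|x_i|\;\ge\;\theta\,\big(q\alpha-\|x_{S^c}\|_1\big)\;\ge\;0. \tag{3}
$$
For $u$ supported on $S\cup J$, the D-RIP gives $|\langle Mu,u\rangle|\le\delta\|Du\|_2^2\le\delta\|u\|_2^2$. The principal submatrix of $M$ on $S\cup J$ is symmetric, so its operator norm is at most $\delta$. Both $x_S$ and $v$ are supported on this set. Therefore
$$
\langle w,x\rangle\le\langle w,v\rangle=\langle Mx_S,v\rangle\le\delta aR .
$$
Together with (2), this proves (1). ∎

*Proof of Theorem 1.* Fix $k\le s$. Put $\delta=\delta_{2s}$, $h=\hat f-f$ and $x=D^*h$. Let $S$ and $T$ index the $k$ largest entries of $x$ and of $D^*f$ respectively, and let $a=\|x_S\|_2$. The triangle inequality on $T$ and on $T^c$, followed by the choice of $S$, gives
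$$
\|D^*\hat f\|_1-\|D^*f\|_1\;\ge\;\|x_{T^c}\|_1-\|x_T\|_1-2\sigma_k\;\ge\;\|x_{S^c}\|_1-\|x_S\|_1-2\sigma_k. \tag{4}
$$
The left side is at most $0$ because $f$ is feasible. Thus $\|x_{S^c}\|_1\le\sqrt k\,a+2\sigma_k$. Also $\|x_{S^c}\|_\infty\le a/\sqrt k$ by the choice of $S$. So Lemma 2 applies with $q=k$ and $\alpha=a/\sqrt k+2\sigma_k/k$.

Both $f$ and $\hat f$ are feasible, so $\|D^*A^*Ah\|_\infty\le2\lambda$. The inner product in (1) is then at most $2\lambda\sqrt k\,a$. Dividing by $a$ gives $a\le2\sqrt k\,\lambda+\delta R$, which also holds if $a=0$. By the triangle inequality in $\mathbb R^2$,
$$
R=\Big\|\Big(a,\;a+\frac{2\sigma_k}{\sqrt k}\Big)\Big\|_2\le\sqrt2\,a+\frac{2\sigma_k}{\sqrt k}\le\sqrt2\,\delta R+2\sqrt{2k}\,\lambda+\frac{2\sigma_k}{\sqrt k}.
$$
Solve for $R$, and use $\|h\|_2\le R$. ∎

## 3. Further consequences

The proof of the main theorem is complete. This section derives its companion results, with no further decomposition of the error.

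### Gaussian noise

Let $z\sim N(0,\tau^2I)$ and $d\ge2$, and take $\lambda=2\tau\sqrt{2\log d}$. If $\delta_{2s}<1/\sqrt2$, each column of $AD$ has squared norm at most $1+\delta_1\le2$. Each entry of $D^*A^*z$ is therefore a centered Gaussian of variance at most $2\tau^2$. For a standard Gaussian $G$, the union bound and the usual tail estimate give
$$
\mathbb P\big(\|D^*A^*z\|_\infty>\lambda\big)\le d\,\mathbb P\big(|G|>2\sqrt{\log d}\big)\le\frac1{d\sqrt{2\pi\log d}} .
$$
Outside this event Theorem 1 applies. This recovers [12, Theorem 2.3].

### The analysis LASSO

Lin and Li [12, Theorem 3.1] also bound the error of the analysis LASSO. They assume $\delta_{3s}<1/4$, and their noise constant depends on $\|D^*D\|_{1\to1}$. Lemma 2 gives their statement under a weaker hypothesis and without that dependence.

**Theorem 3.** *Suppose $\delta=\delta_{2s}<1/\sqrt{10}$, $\mu>0$ and $\|D^*A^*z\|_\infty\le\mu/2$. Put $\varepsilon=1-\sqrt{10}\,\delta$. Every minimizer $\hat f$ of $\frac12\|A\tilde f-y\|_2^2+\mu\|D^*\tilde f\|_1$ satisfies*
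$$
\|\hat f-f\|_2\le\min_{1\le k\le s}\left[\frac{10(1+\delta)}{\varepsilon^2}\sqrt k\,\mu+\frac8\varepsilon\,\frac{\sigma_k}{\sqrt k}\right].
$$

*Proof.* Define $h,x,S,a$ as in the proof of Theorem 1. Comparing the objective at $\hat f$ and at $f$ gives
$$
\tfrac12\|Ah\|_2^2+\mu\big(\|D^*\hat f\|_1-\|D^*f\|_1\big)\le\langle Ah,z\rangle=\langle x,D^*A^*z\rangle\le\tfrac\mu2\|x\|_1 .
$$
Inequality (4) holds for any vector $\hat f$. Inserting it yields
$$
\mu^{-1}\|Ah\|_2^2+\|x_{S^c}\|_1\le3\|x_S\|_1+4\sigma_k\le k\alpha,\qquad\text{where }\ \alpha=\frac{3a}{\sqrt k}+\frac{4\sigma_k}{k}. \tag{5}
$$
So Lemma 2 applies with $q=k$, and $R\le\sqrt{10}\,a+4\sigma_k/\sqrt k$.

By (5), $\|Ah\|_2^2\le\mu k\alpha\le\mu\sqrt k\,R$. The inner product in (1) equals $\langle ADx_S,Ah\rangle$, which is at most $\sqrt{1+\delta}\;a\,\|Ah\|_2$. Hence $a\le\big((1+\delta)\mu\sqrt k\,R\big)^{1/2}+\delta R$. Substituting into the bound for $R$ and using the arithmetic–geometric mean inequality, we get
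$$
\varepsilon R\le\big(10(1+\delta)\mu\sqrt k\,R\big)^{1/2}+\frac{4\sigma_k}{\sqrt k}\le\frac{\varepsilon R}2+\frac{5(1+\delta)\mu\sqrt k}{\varepsilon}+\frac{4\sigma_k}{\sqrt k}.
$$
Solve for $R$, and use $\|h\|_2\le R$. ∎

It is the term $\|Ah\|_2^2$ in (5) that removes the dependence on $D^*D$. Keeping this term is a known device, used for frames by Shen, Han and Braverman [13, Lemma 2], and I claim no novelty for it. Nor do I claim that $1/\sqrt{10}$ is optimal. For $D=I$ and exactly sparse signals, R. Y. Zhang [17] reaches the sharp RIP threshold when $\mu$ is a sufficiently large, $\delta$-dependent multiple of $\|A^*z\|_\infty$.

### Other orders of the D-RIP

Combining Lemma 2 with the thresholding step of [3] gives the whole family of Cai–Zhang conditions for tight frames.

**Theorem 4.** *Let $p\ge1$ be an integer and put $\gamma=\sqrt{1+k/p}$. Suppose $\gamma\,\delta_{k+p}<1$ and $\|D^*A^*z\|_\infty\le\lambda$. Then every solution of* (ADS) *satisfies*
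$$
\|\hat f-f\|_2\le\frac{2(k+p)\lambda+2\sigma_k}{\sqrt p\,(1-\gamma\,\delta_{k+p})}.
$$

*Proof.* Let $S_0$ index the $k$ largest entries of $x=D^*(\hat f-f)$. We may assume $x\neq0$. Put $\alpha=(\|x_{S_0}\|_1+2\sigma_k)/p>0$. By (4), $\|x_{S_0^c}\|_1\le p\alpha$. The set $B=\{i\notin S_0:|x_i|>\alpha\}$ therefore has at most $p$ elements.

Put $S=S_0\cup B$ and $q=p-|B|$. Then $\|x_{S^c}\|_\infty\le\alpha$, $\|x_{S^c}\|_1\le q\alpha$ and $|S|+q=k+p$. As before, Lemma 2 gives
$$a\le2\sqrt{k+p}\,\lambda+\delta_{k+p}R .$$
Moreover $\sqrt q\,\alpha\le\sqrt p\,\alpha\le(\sqrt k\,a+2\sigma_k)/\sqrt p$, so $R\le\gamma a+2\sigma_k/\sqrt p$. Substitute the bound for $a$ and solve for $R$, using $\gamma\sqrt{k+p}=(k+p)/\sqrt p$. ∎

With $k+p=tk$, the hypothesis reads $\delta_{tk}<\sqrt{(t-1)/t}$. In particular, taking $p=2k$ for each $k\le s$ proves the Lin–Li estimate at its original order under $\delta_{3s}<\sqrt{2/3}$.
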